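\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\BC}{\mathit{BC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Example}{\medskip\noindent\textbf{Example: }}

\title{\textbf{Singularities of Harish-Chandra Functions:\\[2mm]
Calogero-Sutherland Scattering Theory for All Root Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal blocks inherit their poles from the Harish-Chandra functions of
Calogero-Sutherland models. For the two-particle model, Isachenkov and Schomerus
computed the residues at these poles from a series expansion. Here we determine
the singularities in momentum space for every root system and all complex
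multiplicities. Our main result describes the principal part at an arbitrary
point, however many polar hyperplanes meet there, through equivariant classes of
explicit varieties. Along a generic line in the space of momenta and
multiplicities, the order of the pole is the maximum of a simple counting
function over a Bruhat interval. Along the way we obtain product formulas for
all residues and a Zamolodchikov-like recursion, whose solution is an explicit
series expansion that covers the exceptional root systems. We conclude with
applications to blocks of complex spin and to defect blocks.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of what one can do with conformal blocks rests on their poles in the weight
of the exchanged field. Zamolodchikov \cite{Zam} realized that the residues of a
Virasoro block are again blocks, and turned this fact into a recursion. The same
strategy works in higher dimensions \cite{KPS,PTY}, where it has become a
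standard tool of the numerical bootstrap. It meets a difficulty when several
series of poles collide, as they do in even dimensions. Further collisions appear
once the spin is continued away from the integers, as required by the Lorentzian
inversion formula \cite{CH}.

A natural setting for these questions is the scattering theory of
Calogero-Sutherland models that was developed by Heckman and Opdam
\cite{HO,Op,He}. Its basic objects are the Harish-Chandra functions, i.e.\ the
wave functions that approach a single plane wave at infinity. They are
meromorphic in the momenta, with at most simple poles along a known family of
hyperplanes, and each residue is a multiple of another Harish-Chandra function.
Scalar four-point blocks are built from the functions of the root system $\BC_2$
\cite{IS0,IS}, and defect blocks from those of $\BC_N$ \cite{ILLS}.

Isachenkov and Schomerus \cite{IS} found a series expansion for $\BC_2$. They
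used it to compute the four families of residues and then examined the collisions
of poles case by case. The constants in the residues for higher rank were left
open, see also \cite{ILLS}, and so was the problem of finding explicit expansions
for other root systems. In type $A$ such an expansion is available through the
work of Noumi and Shiraishi \cite{NS}. Non-generic momenta were studied in
\cite{NPP} for the Weyl symmetric combination of Harish-Chandra functions, which
has no poles. As far as we know, the singularity of an individual Harish-Chandra
function at an intersection of polar hyperplanes has not been determined in
general.

This is the main problem we solve here, for all root systems and all complex
multiplicities. One might expect the orders of the colliding poles to add up. In
general they do not. Each time the momentum is reflected through a polar
hyperplane it may land on new zeros of the $c$-function, and these compete with
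the poles. Let $\ell(\sigma)$ count the polar hyperplanes through a point
$\sigma$, and $n(\sigma)$ the singular Gamma functions in the denominator of the
$c$-function. We shall prove that the order of the pole at $\nu$, along a generic
line in the space of momenta and multiplicities, is
\begin{equation}\label{intro}
 M=\max_{\tau\le\nu}\big[\ell(\nu)-\ell(\tau)+n(\nu)-n(\tau)\big]\ ,
\end{equation}
where $\tau$ runs through all points that are reached from $\nu$ by successive
reflections through polar hyperplanes. More precisely, we describe the whole
principal part. This also gives the exact order at fixed multiplicities. It never
exceeds $M$, and it equals $M$ under conditions that we spell out.

Several of our tools have well known ancestors. The starting point is a symmetry
of suitably normalized Harish-Chandra functions. For integer multiplicities it is
the defining condition of the Baker-Akhiezer functions of Chalykh and Veselov
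\cite{CV}, and in general it follows quickly from Heckman-Opdam theory. The
resulting recursion is of the type introduced in \cite{Zam}. It is also a close
relative of Givental's localization recursion \cite{Gi}, since for reduced root
systems with equal multiplicities the model governs the quantum cohomology of the
Springer resolution \cite{BMO}. To treat collisions we read the symmetry as a set
of Goresky-Kottwitz-MacPherson conditions \cite{GKM}. The varieties with which we
solve them are modelled on those in the geometric theory of Hecke algebras
\cite{Lu}, and the device that separates unequal multiplicities is taken from
Kato \cite{Ka} and Antor \cite{An}.

The paper is organized as follows. Section \ref{sec:setup} introduces the model
and states the two results of Heckman-Opdam theory on which we rely. In section
\ref{sec:res} we compute the residues and derive the recursion and the series
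expansion. Section \ref{sec:coll} contains the main result and its derivation.
Applications to conformal blocks follow in section \ref{sec:app}, and open
problems in section \ref{sec:concl}. The geometric part of the proof is carried
out in appendix \ref{app}.

\section{The Calogero-Sutherland problem for general root systems}\label{sec:setup}

In this section we fix our conventions, which agree with those of \cite{IS}. We
also write the $c$-function in a form that treats reduced root systems and
$\BC_N$ on the same footing.

\subsection{The Hamiltonian and its Harish-Chandra functions}

Let $\Sigma\subset\mathbb{R}^N$ be an irreducible root system, possibly
non-reduced, with Weyl group $W$. We choose $W$-invariant complex multiplicities
$k_\alpha$ and put $k_\beta=0$ for $\beta\notin\Sigma$. The Hamiltonian is
\begin{equation}
 H=-\sum_{i=1}^N\partial_{u_i}^2+\sum_{\alpha\in\Sigma^+}
 \frac{g_\alpha}{4\sinh^2\frac{\ip{\alpha}{u}}{2}}\ ,\qquad
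 g_\alpha=k_\alpha(k_\alpha+2k_{2\alpha}-1)\ip{\alpha}{\alpha}\ .
\end{equation}
For $\BC_N$ the multiplicities of the roots $e_i$, $2e_i$ and $e_i\pm e_j$ are
written as $k_1=-2b$, $k_2=a+b+\frac12$ and $k_3$.

We denote by $R$ the set of roots $\alpha$ with $\alpha/2\notin\Sigma$, so that
$R=B_N$ for $\Sigma=\BC_N$. Its simple roots $\alpha_i$ generate a lattice $Q$
and a cone $Q_+=\sum_i\Z_{\ge0}\alpha_i$. For $\lambda\in\mathbb{C}^N$ and
$\alpha\in R$ we write
\[
 \lambda_\alpha=\ip{\lambda}{\alpha^\vee}\ ,\qquad
 w_\alpha\lambda=\lambda-\lambda_\alpha\,\alpha\ .
\]
The Harish-Chandra function of momentum $\lambda$ is the eigenfunction of $H$
with eigenvalue $-\ip{\lambda}{\lambda}$ that has the form
\begin{equation}
 \Psi(\lambda,k;u)=e^{\ip{\lambda}{u}}\,h(\lambda,k;u)\ ,\qquad
 h=\sum_{\mu\in Q_+}h_\mu(\lambda,k)\,e^{-\ip{\mu}{u}}\ ,\qquad h_0=1\ .
\end{equation}
Its coefficients are rational functions of $\lambda$, determined by
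\begin{equation}\label{HCrec}
 \ip{\mu}{\mu-2\lambda}\,h_\mu=\sum_{\alpha\in\Sigma^+}g_\alpha
 \sum_{j\ge1}j\,h_{\mu-j\alpha}\ ,
\end{equation}
with $h_\mu=0$ for $\mu\notin Q_+$. The function in hypergeometric gauge is
$\Phi=\Theta^{-1}\Psi$, where
$\Theta=\prod_{\alpha\in\Sigma^+}(2\sinh\frac12\ip{\alpha}{u})^{k_\alpha}$.
Since $\Theta$ does not depend on $\lambda$, everything we say about poles
applies to $\Phi$ as well. We often suppress the arguments $k$ and $u$.

The first known result we need is that the poles are at most simple and lie on
the \emph{polar hyperplanes} $\lambda_\alpha=s$ with $\alpha\in R^+$ and
$s=1,2,\dots$. Its precise form reads as follows, see
\cite[Lemma 2.1 and Cor.~2.10]{Op} and \cite[Prop.~4.2.5]{He}.
\begin{itemize}
\item[(H1)] The series $h/\prod_{\alpha\in R^+}\Gamma(1-\lambda_\alpha)$
converges to a function that is holomorphic in $\lambda$, $k$ and
$y_i=e^{-\ip{\alpha_i}{u}}$, for all $\lambda$, all $k$ and $|y_i|<1$.
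\end{itemize}

\subsection{The $c$-function and its zeros}

The zeros of the $c$-function are described by a finite collection $X$ of linear
forms $\chi$ on momentum space. Each of them carries a label $k_\chi$.
\begin{itemize}
\item For reduced $\Sigma$ we take the forms $\chi(\lambda)=\lambda_\alpha$,
$\alpha\in R$, with $k_\chi=k_\alpha$. We also set $\theta=0$.
\item For $\BC_N$ we take the forms $\pm\lambda_i\pm\lambda_j$, $i<j$, with label
$k_3$, and two copies of the forms $\pm\lambda_i$, with labels $\frac12+a$ and
$\frac12-b$. In this case $\theta=\sum_ie_i$.
\end{itemize}
The Weyl group acts on $X$, and the labels of its orbits are coordinates on the
space of multiplicities. All $\chi$ take integer values on $Q$. Let $X^+$ consist
of the forms that are positive on the Weyl chamber. Up to a factor that depends
only on $k$, the $c$-function is
\begin{equation}\label{cfun}
 c(\lambda,k)=4^{-\ip{\theta}{\lambda}}\,
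 \frac{\prod_{\alpha\in R^+}\Gamma(\lambda_\alpha)}
 {\prod_{\chi\in X^+}\Gamma(\chi(\lambda)+k_\chi)}\ .
\end{equation}
For $\BC_N$ this follows from the usual product over $\Sigma^+$ by the
duplication formula. The second known result concerns the Heckman-Opdam
hypergeometric function, see \cite[Thm.~2.8]{Op} and \cite[ch.~4]{He}.
\begin{itemize}
\item[(H2)] For positive multiplicities $k_\alpha$ and $u$ in the Weyl chamber,
$\sum_{w\in W}c(w\lambda)\Psi(w\lambda)$ extends to an entire function of
$\lambda$.
\end{itemize}
It will be convenient to change the normalization of $\Psi$. We define
\begin{equation}\label{norm}
 \psi=\frac{\Psi}{\Nn}\ ,\qquad
 \Nn(\lambda,k)=4^{\ip{\theta}{\lambda}}
 \prod_{\alpha\in R^+}\Gamma(1-\lambda_\alpha)
 \prod_{\chi\in X^+}\Gamma(\chi(\lambda)+k_\chi)\ .
\end{equation}
By (H1), the function $\psi$ is entire in $\lambda$ and $k$. It vanishes whenever
$\chi(\lambda)+k_\chi\in\Z_{\le0}$ for some $\chi\in X^+$.

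\section{Poles and residues of Harish-Chandra functions}\label{sec:res}

We first study a single polar hyperplane. After a brief look at rank one we
compute the residue in general, and then show that the residues determine the
wave function.

\subsection{The P\"oschl-Teller problem}

For $\BC_1$ the normalization factor is
$\Nn=4^\lambda\,\Gamma(1-2\lambda)\Gamma(\lambda+\frac12+a)
\Gamma(\lambda+\frac12-b)$. By the reflection formula for the Gamma function, the
sum in (H2) is a multiple of $(\psi(\lambda)-\psi(-\lambda))/\sin2\pi\lambda$.
It can only be entire if $\psi(s/2)=\psi(-s/2)$ for all integers $s$. Restoring
$\Nn$, we find for $s\ge1$
\begin{equation}\label{PT}
 \lim_{2\lambda\to s}(2\lambda-s)\Psi(\lambda)=r_s\,\Psi(-\tfrac s2)\ ,\qquad
 r_s=\frac{4^s}{s!\,(s-1)!}
 \big(a+\tfrac{1-s}{2}\big)_s\big(b+\tfrac{1-s}{2}\big)_s\ .
\end{equation}
For $s=1$ this agrees with the coefficient $h_1=4ab/(2\lambda-1)$ that one
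obtains from eq.~\eqref{HCrec}. Note that the pole disappears precisely when one
of the last two Gamma functions in $\Nn$ is singular at $-s/2$ but regular at
$s/2$. This is the simplest instance of the competition expressed by
eq.~\eqref{intro}.

\subsection{Residues for general root systems}

The symmetry we have just seen persists in every rank. For all multiplicities and
all $\alpha\in R$,
\begin{equation}\label{qi}
 \psi(\lambda)=\psi(w_\alpha\lambda)\qquad\text{whenever}\quad
 \lambda_\alpha\in\Z\ .
\end{equation}
Both sides are entire in $k$, so it suffices to prove this for positive
multiplicities. Equations \eqref{cfun} and \eqref{norm} give
$c\,\Nn=\prod_{\beta\in R^+}\pi/\sin\pi\lambda_\beta$, which is antisymmetric
under $W$. Hence
\[
 \sum_{w\in W}c(w\lambda)\Psi(w\lambda)=
 \prod_{\beta\in R^+}\frac{\pi}{\sin\pi\lambda_\beta}\
 \sum_{w\in W}\det(w)\,\psi(w\lambda)\ .
\]
By (H2), the last sum vanishes on each hyperplane $\lambda_\alpha=s\in\Z$.
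Outside a countable union of proper affine subspaces of this hyperplane,
$w\lambda-\lambda\in Q$ forces $w$ to fix $\alpha^\perp$ pointwise, so that
$w=1$ or $w=w_\alpha$. Series whose exponents lie in different cosets of $Q$ are
linearly independent, because they transform with different characters under the
imaginary periods of the $y_i$. The two terms with $w=1$ and $w=w_\alpha$ must
therefore cancel each other. By continuity, eq.~\eqref{qi} holds on the whole
hyperplane.

Now let $\alpha\in R^+$ and $s\ge1$. At a generic point of the hyperplane
$\lambda_\alpha=s$, the residue is
\begin{equation}\label{res}
 \big[(\lambda_\alpha-s)\Psi(\lambda)\big]_{\lambda_\alpha=s}
 =r_{\alpha,s}(\lambda)\,\Psi(\lambda-s\alpha)\ ,
\end{equation}
with the coefficient
\begin{equation}\label{r}
 r_{\alpha,s}(\lambda)=\frac{(-1)^s\,4^{s\ip{\theta}{\alpha}}}{s!\,(s-1)!}\
 \frac{\displaystyle\prod_{\chi\in X^+,\ w_\alpha\chi\notin X^+}
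 \big(\chi(\lambda)+k_\chi-s\chi(\alpha)\big)_{s\chi(\alpha)}}
 {\displaystyle\prod_{\beta\in R^+\setminus\{\alpha\},\ w_\alpha\beta\notin R^+}
 \big(1-\lambda_\beta\big)_{s\ip{\alpha}{\beta^\vee}}}\ .
\end{equation}
All Pochhammer symbols in this formula have positive integer length.

To see this, note that by eq.~\eqref{qi} the coefficient is the residue of $\Nn$
at $\lambda$, divided by $\Nn(w_\alpha\lambda)$. The factor
$\Gamma(1-\lambda_\alpha)$ has residue $(-1)^s/(s-1)!$, and its value at
$w_\alpha\lambda$ is $s!$. The roots $\beta$ and forms $\chi$ that stay positive
under $w_\alpha$ are permuted by it, so their factors cancel in the ratio. Each
of the remaining Gamma functions has its argument shifted by an integer and
yields one of the Pochhammer symbols in eq.~\eqref{r}.

For reduced $\Sigma$, the form $\chi=\alpha^\vee$ combines with the prefactor
into $(k_\alpha)_s(1-k_\alpha)_s/s!(s-1)!$. All other factors are non-constant on
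the hyperplane. Hence the hyperplane carries a pole if and only if
$(k_\alpha)_s(1-k_\alpha)_s\neq0$. The same holds for the roots $e_i\pm e_j$ of
$\BC_N$, while for $e_i$ the condition is $r_s\neq0$.

\Example For $\BC_N$ let us introduce
\begin{gather*}
 q_s=\frac{(k_3)_s(1-k_3)_s}{s!\,(s-1)!}\ ,\qquad
 \varphi_s(z)=\frac{(z+k_3-s)_s}{(1-z)_s}\ ,\\
 \hat\varphi_s(z)=\frac{(z+\frac12+a-s)_s\,(z+\frac12-b-s)_s}{(1-2z)_{2s}}\ ,
\end{gather*}
and write $\varphi_s(x\pm z)=\varphi_s(x+z)\varphi_s(x-z)$. Listing the positive
roots that each reflection makes negative, we obtain for $i<j$
\begin{align}
 r_{e_i,s}&=r_s\prod_{m>i}\varphi_s(\lambda_i\pm\lambda_m)\ ,\nonumber\\
 r_{e_i-e_j,s}&=q_s\prod_{i<m<j}
 \varphi_s(\lambda_i-\lambda_m)\,\varphi_s(\lambda_m-\lambda_j)\ ,\label{BCN}\\
 r_{e_i+e_j,s}&=4^{2s}q_s\,\hat\varphi_s(\lambda_i)\hat\varphi_s(\lambda_j)
 \prod_{i<m<j}\varphi_s(\lambda_i-\lambda_m)\,\varphi_s(\lambda_j+\lambda_m)
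 \prod_{m>j}\varphi_s(\lambda_i\pm\lambda_m)\,\varphi_s(\lambda_j\pm\lambda_m)\ .
 \nonumber
\end{align}
For $N=2$, the identity $(x)_s=(-1)^s(1-x-s)_s$ turns these into the four residue
formulas of \cite[sec.~3.3]{IS}. The residues for $e_i$ are taken there with
respect to $\lambda_i$ rather than $2\lambda_i$, which accounts for a factor
$\frac12$.

\subsection{Recursion relations and series expansions}\label{sec:rec}

Choose a real vector $\eta\neq0$ with $\eta_\alpha\ge0$ for all $\alpha\in R^+$.
Let $h^\eta$ be the part of the series $h$ with $\ip{\mu}{\eta}=0$. By
eq.~\eqref{HCrec}, this is the corresponding series for the subsystem of roots
orthogonal to $\eta$. We claim that
\begin{equation}\label{zam}
 h(\lambda)=h^\eta(\lambda)+\sum_{\substack{\alpha\in R^+\\ \eta_\alpha>0}}\
 \sum_{s\ge1}\frac{r_{\alpha,s}(\lambda^*)}{\lambda_\alpha-s}\,
 e^{-s\ip{\alpha}{u}}\,h(\lambda^*-s\alpha)\ ,\qquad
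 \lambda^*=\lambda+\frac{s-\lambda_\alpha}{\eta_\alpha}\,\eta\ .
\end{equation}
The equation is meant coefficient by coefficient. For each $e^{-\ip{\mu}{u}}$ it
is an identity between finite sums of rational functions.

For the proof, take $\lambda$ generic and consider $h_\mu(\lambda+t\eta)$ as a
rational function of $t$. If $\ip{\mu}{\eta}=0$, it is constant. Otherwise the
factor on the left of eq.~\eqref{HCrec} grows linearly in $t$, and induction on
$\mu$ shows that $h_\mu(\lambda+t\eta)\to0$ as $t\to\infty$. The line meets the
polar hyperplanes one at a time, at the points $\lambda^*$. By (H1) the poles are
simple, and their residues are given by eq.~\eqref{res}. The partial fraction
decomposition in $t$, evaluated at $t=0$, is eq.~\eqref{zam}.

If all $\eta_\alpha$ are positive, then $h^\eta=1$ and the recursion can be
iterated to the end. For $\mu\neq0$ we obtain
\begin{equation}\label{series}
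 h_\mu(\lambda)=\sum_{m\ge1}\ \sum_{s_1\beta_1+\dots+s_m\beta_m=\mu}\
 \prod_{j=1}^m\frac{r_{\beta_j,s_j}(\lambda-\mu_{j-1}+t_j\eta)}
 {\eta_{\beta_j}\,(t_{j-1}-t_j)}\ .
\end{equation}
The sum runs over ordered sequences of roots $\beta_j\in R^+$ and integers
$s_j\ge1$, and
\[
 \mu_j=\sum_{i\le j}s_i\beta_i\ ,\qquad t_0=0\ ,\qquad
 t_j=\frac{s_j-(\lambda-\mu_{j-1})_{\beta_j}}{\eta_{\beta_j}}\ .
\]
Indeed, after $j$ steps the argument of $h$ is $\lambda-\mu_j+t_j\eta$. It lies
on the generic line through $\lambda-\mu_j$, and $t_j\neq t_{j+1}$. For
$\beta_{j+1}\neq\beta_j$ this inequality holds by genericity, and for
$\beta_{j+1}=\beta_j$ it follows from
$\eta_{\beta_j}(t_j-t_{j+1})=-s_j-s_{j+1}$. So the recursion applies again.

Formula \eqref{series} gives the Harish-Chandra series of any root system,
including $F_4$ and $E_8$, as a sum of fully factorized terms. Ordered by $\mu$,
it converges in the entire Weyl chamber by (H1). In contrast to the expansions in
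\cite{IS,NS}, however, the number of summations grows with $\mu$.

\section{Collisions of poles}\label{sec:coll}

We now turn to an arbitrary point $\nu$ in momentum space and arbitrary
multiplicities $k$. We first state the result and its consequences for the order
of the pole. The derivation is given in the third subsection.

\subsection{The principal part}

The roots and forms that matter near $(\nu,k)$ are
\[
 R_\nu=\{\alpha\in R\mid\nu_\alpha\in\Z\}\ ,\qquad
 X_\nu^+=\{\chi\in X^+\mid\chi(\nu)+k_\chi\in\Z\}\ .
\]
Let $\Oo\subset\nu+Q$ be the orbit of $\nu$ under the Weyl group of $R_\nu$. All
its points give rise to the same sets $R_\nu$ and $X_\nu^+$. We write
$\tau\le\sigma$ if $\tau$ is obtained from $\sigma$ by a possibly empty sequence
of steps $\sigma'\mapsto w_\alpha\sigma'$ with $\alpha\in R^+$ and
$\sigma'_\alpha\in\Z_{>0}$. This is the Bruhat order on $\Oo$. Note that
$\tau\le\sigma$ implies $\sigma-\tau\in Q_+$.

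Displacements of the momenta and multiplicities will be called $\delta$ and
$\kappa$. For $\sigma\in\Oo$ we define
\begin{equation}\label{DE}
 D_\sigma=\prod_{\substack{\alpha\in R^+\\ \sigma_\alpha\in\Z_{>0}}}\delta_\alpha\ ,
 \qquad
 E_\sigma=\prod_{\substack{\chi\in X^+\\ \chi(\sigma)+k_\chi\in\Z_{\le0}}}
 \big(\chi(\delta)+\kappa_\chi\big)\ ,
\end{equation}
and $\ell(\sigma)=\deg D_\sigma$, $n(\sigma)=\deg E_\sigma$. These polynomials
remove the singularities of the Gamma functions in eq.~\eqref{norm}. Thus
\[
 \gamma_\sigma(\delta,\kappa)=D_\sigma E_\sigma\,\Nn(\sigma+\delta,k+\kappa)
\]
is holomorphic and non-zero near the origin.

Our main result is the following decomposition. For all $\sigma\in\Oo$,
\begin{equation}\label{main}
 \boxed{\ \Psi(\sigma+\delta,k+\kappa;u)=e^{\ip{\delta}{u}}\,
 \frac{\gamma_\sigma}{D_\sigma}\sum_{\tau\le\sigma}
 p_{\sigma\tau}(\delta,\kappa)\,F_\tau(\delta,\kappa;u)\ .\ }
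\end{equation}
The functions $F_\tau$ are holomorphic near $\delta=\kappa=0$. Each is a series
with exponents in $\tau-Q_+$ that converges in the Weyl chamber and has the
leading term $\gamma_\tau^{-1}e^{\ip{\tau}{u}}$. The $p_{\sigma\tau}$ are the
polynomials constructed in appendix \ref{app}. For $\tau\le\sigma$ they have the
following properties.
\begin{enumerate}[(P1)]
\item We have $n(\tau)\ge n(\sigma)$. The polynomial $p_{\sigma\tau}$ is non-zero
and homogeneous of degree $\ell(\tau)+n(\tau)-n(\sigma)$.
\item If $n(\tau)=n(\sigma)$, then $p_{\sigma\tau}$ is independent of $\kappa$.
Up to the sign $(-1)^{\ell(\tau)}$ it is the restriction of an equivariant
Schubert class to a fixed point, for which Billey's formula \cite{Bi} is
available. In particular $p_{\sigma\sigma}=D_\sigma$, and $p_{\sigma\tau}=1$ if
in addition $\ell(\tau)=0$.
\item Suppose that no non-empty sum of labels $k_\chi$ with $\chi\in X_\nu^+$,
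repetitions allowed, is an integer. Then $p_{\sigma\tau}(\delta,0)$ does not
vanish identically.
\end{enumerate}

\subsection{The order of the pole}

Fix a direction $(\delta,\kappa)$ with $D_\nu(\delta)\neq0$. By the order of the
pole in this direction we mean the smallest integer $m$ for which
$t^m\,\Psi(\nu+t\delta,k+t\kappa;u)$ is regular at $t=0$ for all $u$ in the
chamber. In eq.~\eqref{main} with $\sigma=\nu$, the coefficient
$p_{\nu\tau}/D_\nu$ scales as $t^{-m(\tau)}$, where
\[
 m(\tau)=\ell(\nu)-\ell(\tau)+n(\nu)-n(\tau)\ .
\]
The functions $F_\tau(0,0;u)$ have distinct leading exponents and are therefore
linearly independent. Terms of the same degree cannot cancel, and we conclude
that
\begin{equation}\label{order}
 \text{order in the direction }(\delta,\kappa)\ =\
 \max\big\{\,m(\tau)\ \big|\ \tau\le\nu\ ,\ p_{\nu\tau}(\delta,\kappa)\neq0\,\big\}\ .
\end{equation}
The leading Laurent coefficient is
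$\gamma_\nu(0,0)\sum p_{\nu\tau}(\delta,\kappa)F_\tau(0,0;u)/D_\nu(\delta)$,
summed over the $\tau$ for which $m(\tau)$ equals this order. Formula
\eqref{order} has three immediate consequences.

\emph{Generic directions.} By (P1), the order in a generic direction is
$M=\max_{\tau\le\nu}m(\tau)$. This proves eq.~\eqref{intro}.

\emph{Fixed multiplicities.} For $\kappa=0$ the order is at most $M$. For generic
$\delta$ it equals $M$ if the maximum is attained at a point with
$n(\tau)=n(\nu)$, by (P2), or if the condition in (P3) holds. For a model with a
single multiplicity $k$, the latter covers every $k\notin\mathbb{Q}$. In the
remaining cases one has to evaluate the polynomials $p_{\nu\tau}(\delta,0)$.

\emph{Additivity.} The orbit $\Oo$ has a unique point $\tau_0$ with
$\ell(\tau_0)=0$, and this is its smallest element. Since $n(\tau)\ge n(\nu)$ for
$\tau\le\nu$, the order equals the number $\ell(\nu)$ of polar hyperplanes if and
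only if $n(\tau_0)=n(\nu)$. In this case $p_{\nu\tau_0}=1$, all other
$p_{\nu\tau}$ vanish at the origin, and eq.~\eqref{main} for $\sigma=\nu$ and
$\sigma=\tau_0$ gives
\begin{equation}
 \lim_{\delta\to0}D_\nu\,\Psi(\nu+\delta,k)=
 \frac{\gamma_\nu(0,0)}{\gamma_{\tau_0}(0,0)}\ \Psi(\tau_0,k)\ .
\end{equation}

\Example Consider $E_8$ at the point where $\nu_\alpha=1$ for all simple roots.
It lies on $120$ polar hyperplanes. For $k\notin\Z$ the set $X_\nu^+$ is empty,
and the order is $120$, also at fixed $k$. If $k$ is a positive integer, then
$\ell(\sigma)+n(\sigma)=120-\#\{\alpha\in R^+\mid-k<\sigma_\alpha<0\}$. This is
smallest at $\sigma=-\nu$. Hence $M$ is the number of positive roots of height
less than $k$.

\Example The maximum need not be attained at either end of the interval. Take
$A_4$ with $k=\frac12$ and $\nu=(\frac12,\frac12,0,-\frac12,-\frac12)$. Four
polar hyperplanes pass through $\nu$, and each of them has a non-zero residue. We
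label the points of $\Oo$ by the signs of their four non-zero entries and find
\[
\begin{array}{c|cccccc}
 \tau&{+}{+}{-}{-}&{+}{-}{+}{-}&{-}{+}{+}{-}&{+}{-}{-}{+}&{-}{+}{-}{+}&{-}{-}{+}{+}\\ \hline
 \ell(\tau)&4&3&2&2&1&0\\
 n(\tau)&0&2&2&2&2&4\\
 m(\tau)&0&-1&0&0&1&0
\end{array}
\]
So $M=1$, and the maximum is attained only at $\tau=\nu-e_1+e_5$. The value is
also reached at fixed $k$. In fact, by eq.~\eqref{r} the residue of $h_{e_1-e_5}$
on $\lambda_1-\lambda_5=1$ begins with
\[
 \frac{(\delta_1-\delta_3)^2}{16\,(\delta_1-\delta_2)(\delta_1-\delta_4)}\ .
\]
This has degree zero, so $h_{e_1-e_5}$ contains a non-zero term of degree $-1$.

\subsection{Derivation of the decomposition}

Let us call a family $(f_\sigma)_{\sigma\in\Oo}$ of functions, holomorphic near
$\delta=\kappa=0$, \emph{admissible} if
\begin{enumerate}[(a)]
\item $f_\sigma$ is divisible by $E_\sigma$;
\item $f_\sigma-f_{w_\alpha\sigma}$ is divisible by $\delta_\alpha$ for all
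$\alpha\in R_\nu$.
\end{enumerate}
The functions may also depend on $u$. We then require that, after division by the
exponential of the largest point of $\Oo$, they are holomorphic for $|y_i|<1$.
Our wave functions provide such a family, namely
\begin{equation}\label{f}
 f_\sigma=e^{-\ip{\delta}{u}}\,\psi(\sigma+\delta,k+\kappa;u)
 =\gamma_\sigma^{-1}D_\sigma E_\sigma\,e^{\ip{\sigma}{u}}\,
 h(\sigma+\delta,k+\kappa;u)\ .
\end{equation}
Condition (a) holds because $D_\sigma h$ is holomorphic by (H1). On the
hyperplane $\delta_\alpha=0$ we have
$w_\alpha(\sigma+\delta)=w_\alpha\sigma+\delta$, so (b) is the symmetry
\eqref{qi}.

The polynomials $p_{\sigma\tau}$ supply further admissible families. We set
$p_{\sigma\tau}=0$ unless $\tau\le\sigma$. In appendix \ref{app} we prove,
together with (P1)--(P3), that
\begin{itemize}
\item[(P4)] for each $\tau\in\Oo$ the family
$(E_\sigma\,p_{\sigma\tau})_{\sigma\in\Oo}$ is admissible.
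\end{itemize}
It remains to expand the family \eqref{f} in these. Choose a total order $\prec$
on $\Oo$ that refines the Bruhat order. Suppose that holomorphic functions
$F_\tau$ have been found for all $\tau\prec\sigma$, such that
\[
 f'_{\sigma'}=f_{\sigma'}-\sum_{\tau\prec\sigma}E_{\sigma'}\,p_{\sigma'\tau}F_\tau
\]
vanishes for all $\sigma'\prec\sigma$. For the first point this assumption is
empty. The family $f'$ is admissible by (P4).

If $\delta_\alpha$ is a factor of $D_\sigma$, then $w_\alpha\sigma\prec\sigma$.
Hence $f'_{w_\alpha\sigma}=0$, and (b) shows that $f'_\sigma$ is divisible by
$\delta_\alpha$. By (a) it is also divisible by $E_\sigma$. No two of the linear
factors in $D_\sigma E_\sigma$ are proportional, because the factors of
$E_\sigma$ contain the independent variables $\kappa$. It follows that
\begin{equation}\label{F}
 F_\sigma=\frac{f'_\sigma}{D_\sigma E_\sigma}
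\end{equation}
is holomorphic. Since $p_{\sigma\sigma}=D_\sigma$ and $p_{\sigma'\sigma}=0$ for
$\sigma'\prec\sigma$, the induction can continue with the next point. At the end
we have $f_\sigma=E_\sigma\sum_{\tau\le\sigma}p_{\sigma\tau}F_\tau$ for all
$\sigma$. By eq.~\eqref{f}, this is the decomposition \eqref{main}.

Finally, only points $\tau<\sigma$ contribute to $f'_\sigma$. By induction their
series have exponents in $\tau-Q_+$, a subset of $\sigma-Q_+$ that does not
contain $\sigma$. Equations \eqref{f} and \eqref{F} then show that $F_\sigma$ has
exponents in $\sigma-Q_+$ and leading term
$\gamma_\sigma^{-1}e^{\ip{\sigma}{u}}$, as we claimed.

\section{Some applications to conformal blocks}\label{sec:app}

A scalar four-point block in $d=\epsilon+2$ dimensions is, up to an elementary
prefactor, a combination of the two $\BC_2$ functions with momenta
$(\lambda_1,\lambda_2)$ and $(\lambda_2,\lambda_1)$, see \cite[sec.~4.3]{IS}.
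Their coefficients are proportional to $\Gamma(z)/\Gamma(z+\epsilon/2)$ with
$z=\pm(\lambda_1-\lambda_2)$, and the parameters are related by
\[
 k_3=\frac\epsilon2\ ,\qquad\Delta=\frac d2-\lambda_1-\lambda_2\ ,\qquad
 l=\lambda_1-\lambda_2-\frac\epsilon2\ .
\]
One works on the shifted Weyl chamber, which amounts to replacing $b$ by $-b$ in
our formulas.

\subsection{Recursion relations for complex spin and for defects}

For complex spin the residue of a block need not be a block \cite{IS}. The
recursion does close on Harish-Chandra functions, however. With $\eta=(1,1)$,
eq.~\eqref{zam} becomes a recursion in $\Delta$ at fixed $l$,
\begin{equation}
 h(\Delta,l)=(1-y_1)^{\frac\epsilon2}\,
 {}_2F_1\big(\tfrac\epsilon2,-l;1-l-\tfrac\epsilon2;y_1\big)
 +\sum_{\alpha}\sum_{s\ge1}\frac{r_{\alpha,s}(\Delta_*,l)}{\Delta_*-\Delta}\,
 e^{-s\ip{\alpha}{u}}\,h(\Delta',l')\ .
\end{equation}
Here $y_1=e^{u_2-u_1}$, and the first term is the series for the root system
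$A_1$. The residues are those of eq.~\eqref{BCN}, and the three series of poles
are
\[
\begin{array}{c|ccc}
 \alpha&e_1&e_2&e_1+e_2\\ \hline
 \Delta_*&l+d-1-s&1-l-s&d/2-s\\
 (\Delta',l')&(l+d-1,\,l-s)&(1-l,\,l+s)&(d/2+s,\,l)
\end{array}
\]
The recursion holds in any dimension, provided that $2l+\epsilon\notin\Z$, so
that the line of fixed spin meets no collisions.

Blocks for two conformal defects with $N$ cross ratios are built from $\BC_N$
functions with $k_3=\frac12$ \cite{ILLS}. Formula \eqref{BCN} supplies the
residues of these functions that were missing there for $N>2$. With $\eta=e_1$,
eq.~\eqref{zam} is a recursion in $\lambda_1$ whose first term is the
$\BC_{N-1}$ series in the other variables.

\subsection{Poles of higher order}

Let us compare with the cases A--D of \cite[sec.~5.1]{IS}. We take an integer
$d\ge3$, $l\ge0$ and $a,b\notin\frac12\Z$, and we consider points with
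$\nu_1,\nu_2\in\frac12\Z$ and $\nu_1>\nu_2>0$. At fixed multiplicities and in a
generic direction, the Harish-Chandra function has the following orders.
\[
\begin{array}{c|cc|cc}
 \text{case}&d&l&\ell(\nu)&\text{order}\\ \hline
 \mathrm{A}&\text{even}&\Z&4&2\\
 \mathrm{B}&\text{odd}&\Z+\frac12&4&4\\
 \mathrm{C}&\text{even}&\Z+\frac12&2&2\\
 \mathrm{D}&\text{odd}&\Z&2&1
\end{array}
\]
In cases B and C the set $X_\nu^+$ is empty, so the orders add. In case D the
orbit consists of the points $(\pm\nu_1,\pm\nu_2)$, with $n=0$ if the first entry
is positive and $n=2$ otherwise. The maximum $M=1$ is attained at
$\tau=(\nu_1,-\nu_2)$, where (P2) applies and $p_{\nu\tau}=2\delta_1$.

In case A we have $\nu_1\pm\nu_2\ge k_3$. Each of the roots $e_1\pm e_2$ then
contributes exactly one unit to $\ell(\sigma)+n(\sigma)$ at every point of $\Oo$,
so that $M=2$. To see that this value is reached at fixed $k$, take residues
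first in $\lambda_2$ and then in $\lambda_1$. The result is a multiple of
$r_{2\nu_1}r_{2\nu_2}\,\varphi_{2\nu_1}(\nu_1\pm\nu_2)\Psi(-\nu)$ by a non-zero
constant. It does not vanish, since in each factor $\varphi$ a simple zero of the
numerator cancels a simple zero of the denominator. The residues on the other two
hyperplanes are zero because $q_s=0$ for $s\ge k_3$, so the order is exactly two.

In cases C and D the two functions in the block have exponents in different
cosets of $Q$, and in case D the second coefficient vanishes. Formula
\eqref{order} with $\delta=(1,1)$ then shows that the block has a pole in
$\Delta$ of order exactly two and one, respectively, in agreement with \cite{IS}.
In cases A and B the line of fixed spin lies inside the polar hyperplane of
$e_1-e_2$, whose pole cancels in the block. Note also that the vanishing of $q_s$
terminates the sequence of simple poles at $\Delta=\epsilon/2,\epsilon/2-1,\dots$
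that is listed in \cite{IS} for case C. It ends at $\Delta=2$, and it is absent
for $d=4$.

\section{Conclusions}\label{sec:concl}

We have extended the analysis of poles and residues in \cite{IS} from $\BC_2$ to
all root systems, and from single hyperplanes to arbitrary intersections. The
only input from scattering theory was the location of the poles and the
regularity of the Heckman-Opdam function. Together they imply the symmetry
\eqref{qi}. On one hyperplane this symmetry fixes the residue \eqref{r}, and
through the recursion it determines the series \eqref{series}. At an intersection
it leads to the decomposition \eqref{main} and the exact order \eqref{order}.

Two questions remain open. Our series does not have a fixed number of summations,
so it does not decide the conjecture of \cite[app.~A]{IS} on the minimal such
number. Moreover, for fixed multiplicities that violate the condition in (P3) we
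do not know whether the order \eqref{order} can be smaller than $M$. This is now
a finite question about the polynomials $p_{\nu\tau}(\delta,0)$. It would also be
interesting to repeat the analysis for Macdonald-Koornwinder operators, where one
expects equivariant $K$-theory to take the place of cohomology.

\appendix
\section{Construction of the polynomials $p_{\sigma\tau}$}\label{app}

In this appendix we construct the polynomials of section \ref{sec:coll} and prove
(P1)--(P4). We use torus equivariant Chow rings with rational coefficients, which
are available over an algebraically closed field of any characteristic
\cite{Br}. The following standard property will give the non-vanishing, see
\cite[ch.~8]{MS}.
\begin{itemize}
\item[(M)] Let a torus act linearly on an affine space, and let $S$ be a
non-empty, invariant, irreducible closed subvariety of codimension $j$. The
equivariant class of $S$, also called its multidegree, is a non-empty sum of
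products of $j$ weights of the space. For a coordinate subspace it is the product
of the normal weights.
\end{itemize}
In particular, the class is positive at any real point where all weights are
positive.

\subsection{Groups and modules}

Let $\mathsf G$ be the simply connected simple group with root system $R^\vee$,
and $\mathsf T$ a maximal torus. We regard characters of $\mathsf T$ as linear
forms in $\delta$, so that $\alpha^\vee$ is the form $\delta_\alpha$. For every
$W$-orbit $o\subset X$ we choose a $\mathsf G$-module $L_o$ whose non-zero
weights are the elements of $o$, each with multiplicity one.
\begin{itemize}
\item If $\Sigma$ is simply laced, we take the adjoint module.
\item For $\BC_N$ we have $\mathsf G=\mathrm{Sp}(2N)$. We take two copies of the
defining module and, for $N\ge2$, its exterior square.
\item If $\Sigma$ is reduced with two root lengths, we work in characteristic
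three for $G_2$ and in characteristic two otherwise. The Lie algebra
$\mathfrak g$ then has a submodule $\mathfrak g_s$ whose non-zero weights are
exactly the short roots of $\mathsf G$ \cite[sec.~7.1]{CGP}. As in \cite{An}, we
take $\mathfrak g_s$ and $\mathfrak g/\mathfrak g_s$.
\end{itemize}
Put $L=\bigoplus_oL_o$. We enlarge $\mathsf T$ to a torus $\hat{\mathsf T}$ by
adding one factor for each orbit $o$, which rescales $L_o$ with character
$\kappa_o$. A vector of $\mathsf T$-weight $\chi$ in $L_o$ then has
$\hat{\mathsf T}$-weight $\chi(\delta)+\kappa_o$. For $\sigma\in\Oo$ we call
$\chi(\sigma)+k_o$ its \emph{level} at $\sigma$. This definition includes
$\chi=0$.

The set $R_\nu^\vee$ is a closed subsystem of $R^\vee$. Together with
$\mathsf T$, its root subgroups $\mathsf U_\alpha$ generate a connected reductive
group $\mathsf G_\nu$. Let $\mathsf B$ be the Borel subgroup of $\mathsf G_\nu$
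given by $R_\nu\cap R^+$, and $\mathsf P_\sigma$ the parabolic subgroup given by
the roots with $\sigma_\alpha\ge0$. We introduce the subspaces
\begin{align*}
 V&=\text{span of the weight vectors that belong to }X_\nu^+\ ,\\
 L_\sigma^+&=\text{span of the weight vectors whose level at $\sigma$ is a
 positive integer}\ ,
\end{align*}
and $V_\sigma=V\cap L_\sigma^+$. An element of $\mathsf U_\alpha$ adds to a
vector of weight $\chi$ vectors of weights $\chi+j\alpha^\vee$ with $j\ge1$,
whose levels are shifted by the integers $j\sigma_\alpha$. Therefore $\mathsf B$
preserves $V$, and $\mathsf P_\sigma$ preserves $L_\sigma^+$. By eq.~\eqref{DE},
the weights of $V/V_\sigma$ are precisely the $n(\sigma)$ factors of $E_\sigma$.

\subsection{The varieties and their classes}

The torus fixed points of the flag variety $Y=\mathsf G_\nu/\mathsf P_\nu$ are
labelled by $\Oo$, and the stabilizer of the point $\sigma$ is
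$\mathsf P_\sigma$. The tangent weights at $\sigma$ are the $\delta_\alpha$ with
$\alpha\in R_\nu$ and $\sigma_\alpha<0$. Those with $\alpha\in R^+$ are tangent
to the Schubert cell $C_\sigma=\mathsf B\cdot\sigma$. Hence $C_\sigma$ has
codimension $\ell(\sigma)$, and the product of its normal weights is
$(-1)^{\ell(\sigma)}D_\sigma$. The closure $\overline C_\tau$ contains $\sigma$
if and only if $\tau\le\sigma$.

Now consider the closed subvariety
\[
 Z=\{(g\mathsf P_\nu,v)\in Y\times V\mid v\in gL_\nu^+\}\ .
\]
It is invariant under $\mathsf B$ and $\hat{\mathsf T}$, and its fibre over
$\sigma$ is $V_\sigma$. The part of $Z$ over $C_\tau$ is thus a vector bundle
with fibre $V_\tau$. We denote its closure by $Z_\tau$. This is an irreducible
invariant subvariety of codimension $\ell(\tau)+n(\tau)$ in the smooth variety
$Y\times V$. It contains the point $(\sigma,0)$ if and only if $\tau\le\sigma$.
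Let
\[
 P_{\sigma\tau}=(-1)^{\ell(\tau)}\,[Z_\tau]\big|_{(\sigma,0)}
\]
be the signed restriction of its equivariant class. It is a polynomial in
$\delta$ and $\kappa$ that vanishes unless $\tau\le\sigma$.

The families $(P_{\sigma\tau})_\sigma$ satisfy condition (b) of section
\ref{sec:coll}. Indeed, if $w_\alpha\sigma\neq\sigma$, the two points are joined
by a rational curve in $Y\times\{0\}$ that is fixed pointwise by the identity
component of the kernel of $\alpha^\vee$ in $\hat{\mathsf T}$. For this subtorus
the two restrictions of any class agree. Their difference is therefore divisible
by $\delta_\alpha$.

To compute $P_{\sigma\tau}$ for $\tau\le\sigma$ we pass to a chart. Let
$\mathsf N_\sigma$ be the unipotent group generated by the $\mathsf U_\alpha$
with $\alpha\in R_\nu$ and $\sigma_\alpha<0$. The map $g\mapsto g\cdot\sigma$
identifies it with an open neighbourhood of $\sigma$ in $Y$, which is an affine
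space with linear torus action. On $\mathsf N_\sigma\times V$ we change
coordinates by
\begin{equation}\label{chart}
 (g,v)\longmapsto\big(g,\ \mathrm{pr}(g^{-1}v)\big)\ ,
\end{equation}
where $\mathrm{pr}:L\to V$ is the projection along the other weight spaces. Since
$g^{-1}-1$ strictly lowers the level at $\sigma$, the map
$v\mapsto\mathrm{pr}(g^{-1}v)$ is unipotent on $V$. So eq.~\eqref{chart} defines
a $\hat{\mathsf T}$-equivariant automorphism that fixes the origin.

A point $(g,v)$ of $Z$ satisfies $g^{-1}v\in L_\sigma^+$, and hence
$\mathrm{pr}(g^{-1}v)\in V_\sigma$. In the new coordinates, the part of $Z_\tau$
in our chart is therefore a non-empty irreducible subvariety
\begin{equation}\label{incl}
 S_{\sigma\tau}\ \subset\ (\overline C_\tau\cap\mathsf N_\sigma)\times V_\sigma\
 \subset\ \mathsf N_\sigma\times V_\sigma\ .
\end{equation}
We define $p_{\sigma\tau}$ as $(-1)^{\ell(\tau)}$ times the multidegree of
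$S_{\sigma\tau}$ in $\mathsf N_\sigma\times V_\sigma$. The latter space is a
coordinate subspace of $\mathsf N_\sigma\times V$ with class $E_\sigma$, so that
\[
 P_{\sigma\tau}=E_\sigma\,p_{\sigma\tau}\ .
\]
This gives condition (a) and completes the proof of (P4).

\subsection{Degrees and non-vanishing}

The codimension of $S_{\sigma\tau}$ in $\mathsf N_\sigma\times V_\sigma$ is
$\ell(\tau)+n(\tau)-n(\sigma)$, and this is the degree of $p_{\sigma\tau}$. The
middle variety in eq.~\eqref{incl} is irreducible of codimension $\ell(\tau)$.
It follows that $n(\tau)\ge n(\sigma)$, and that in the case of equality the
first inclusion is an equality as well. In this case $p_{\sigma\tau}$ is
$(-1)^{\ell(\tau)}$ times the restriction of $[\overline C_\tau]$ to $\sigma$.
For $\tau=\sigma$ this is $D_\sigma$, and for the open cell it is $1$. We have
proved (P2).

The weights of $\mathsf N_\sigma\times V_\sigma$ are the $\delta_\alpha$ with
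$\alpha\in R_\nu$ and $\sigma_\alpha<0$, along with some of the
$\chi(\delta)+\kappa_\chi$ with $\chi\in X_\nu^+$. All of them are positive if
$\delta=-\mathrm{Re}\,\sigma$ and the $\kappa_\chi$ are large and positive. By
(M), $p_{\sigma\tau}$ does not vanish at this point. This completes (P1).

Finally, assume the condition in (P3). It says that no non-trivial non-negative
rational combination of the labels $k_\chi$, $\chi\in X_\nu^+$, vanishes in the
$\mathbb Q$-vector space $\mathbb C/\mathbb Q$. By Gordan's theorem of the
alternative, there is a $\mathbb Q$-linear map $\phi:\mathbb C\to\mathbb Q$ with
$\phi(1)=0$ and $\phi(k_\chi)<0$ for all these $\chi$. Define a real vector $\xi$
by $\xi_\alpha=\phi(\nu_\alpha)$ for the simple roots $\alpha$. Since all coroots
and all forms $\chi$ are rational combinations of simple coroots,
\[
 \xi_\alpha=0\quad(\alpha\in R_\nu)\ ,\qquad
 \chi(\xi)=\phi(\chi(\nu))=-\phi(k_\chi)>0\quad(\chi\in X_\nu^+)\ .
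\]
For large $t$, all weights are therefore positive at
$\delta=-\mathrm{Re}\,\sigma+t\xi$ and $\kappa=0$. One more application of (M)
shows that $p_{\sigma\tau}(\delta,0)\neq0$, which is (P3).

\end{document}
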